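\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title[Strong Law beyond product-criticality]{The Strong Law of Large Numbers for branching diffusions beyond product-criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dyadic branching diffusion $X$ with motion generator $L$ and branching rate $\beta$ on an arbitrary domain of $\R^d$. The coefficients are bounded, $L$ is uniformly elliptic, and the generalized principal eigenvalue $\lambda_c$ of $L+\beta$ is positive. We prove that if the local mass divided by its mean is bounded in $L^p$ for some $p>1$, then it obeys a Strong Law of Large Numbers. No recurrence, symmetry or asymptotics of the mean are assumed. On local survival the process is almost surely comparable to its mean, all limit points of the quotient are identified, and the quotient converges almost surely exactly when the mean has the strong ratio limit property. The same result holds for the total mass. For Brownian motion in any dimension, the moment condition is automatic when $\lambda_c$ is less than twice the lower average of $\beta$. The constant $2$ is sharp: above it the process can be negligible compared with its mean.
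\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of results}
\subsection{Model}
Let $D\subseteq\R^d$ be any domain, and let $Y$ be the diffusion generated by
\[
L=\tfrac12\nabla\cdot a\nabla+b\cdot\nabla ,
\]
killed on leaving $D$. Its expectations are written $\mathbb E_x$. The matrix $a$ is symmetric, the entries of $a$ and $b$ are locally $C^{1,\eta}$, and $\beta$ is locally $C^\eta$, for some $\eta\in(0,1]$. In the $(L,\beta;D)$-branching diffusion, particles move as independent copies of $Y$, and a particle at $y$ splits in two at rate $\beta(y)$. We write $X_t$ for the counting measure of the particles at time $t$, $\mathcal F_t$ for the natural filtration, and $P_\mu$ for the law with initial configuration $\mu$. The notation $\langle\psi,\mu\rangle$ means $\int\psi\dd\mu$, and $\langle\psi,\psi'\rangle$ means $\int_D\psi\psi'\dd y$. The expectation semigroup and its kernel are
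\[
S_t\psi(x)=E_{\delta_x}\langle\psi,X_t\rangle
=\mathbb E_x\Big[e^{\int_0^t\beta(Y_s)\dd s}\psi(Y_t)\Big]=\int_Dq_t(x,y)\psi(y)\dd y .
\]
The generalized principal eigenvalue $\lambda_c$ is the infimum of those $\lambda$ for which $(L+\beta-\lambda)u=0$ has a positive solution on $D$.

\begin{assumption}\label{standing}\rm
Throughout, $\lambda_c>0$, and for some $\kappa\geq1$,
\[
\kappa^{-1}I\le a\le\kappa I,\qquad |b|\le\kappa,\qquad 0\le\beta\le\kappa\qquad\text{on }D.
\]
\end{assumption}

Nothing is required of $\partial D$. We call $L$ \emph{symmetric} if $b=a\nabla U$ for some function $U$. \emph{Local survival} is the event $\mathcal S$ that some compact subset of $D$ is occupied at arbitrarily large times. It has positive probability because $\lambda_c>0$ \cite{EK}.

\subsection{Motivation}
The expected mass of a ball compactly contained in $D$ has the form $e^{\lambda_ct}/f(t)$ with $f$ subexponential. Engl\"ander, Harris and Kyprianou \cite{EHK} proposed that the process itself should grow like this linear kernel. They proved a Strong Law of Large Numbers (SLLN) for a class of \emph{product-critical} operators. For these, $f$ tends to a constant and the spine is an ergodic diffusion. They left open the general case with a subexponential factor, which they regarded as much harder. The survey \cite{E07} calls the general Law of Large Numbers a notoriously hard problem and singles out this case.

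The difficulty is that almost nothing is known about a general kernel. The factor $f$ may be polynomial, stretched exponential or irregular. There may be many positive solutions at $\lambda_c$, and the kernel need not select one of them. We show that none of this information is needed.

Let $\mathcal G$ consist of the nonzero functions in $C_c^+(D)$, which measure local mass, and the function $1$, which measures total mass. For $x\in D$, $g\in\mathcal G$ and $s\le t$, put
\[
m_t=S_tg(x),\qquad Z_t=\frac{\langle g,X_t\rangle}{m_t},\qquad h_t(s,y)=\frac{S_{t-s}g(y)}{m_t}.
\]
We abbreviate $h_t(s,\cdot)$ to $h_t(s)$. Under $P_{\delta_x}$ the branching property gives
\[
Z_t(s):=E(Z_t\mid\mathcal F_s)=\langle h_t(s),X_s\rangle,\qquad 0\le s\le t.
\]
We say that $(x,g)$ has the \emph{strong ratio limit property} if $h_t$ converges locally uniformly on $[0,\infty)\times D$ as $t\to\infty$.

\begin{definition}[Condition (M) and the class $\mathcal R(D)$]\rm
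The pair $(x,g)$ satisfies (M) if, for some $p>1$,
\begin{equation}\tag{M}
\sup_{t\ge1}E_{\delta_x}Z_t^p<\infty .
\end{equation}
We write $L+\beta\in\mathcal R(D)$ if (M) holds for some $x$ and some nonzero $g\in C_c^+(D)$.
\end{definition}

This is the counterpart of the moment assumption in \cite{EHK}. That assumption makes the additive martingale bounded in $L^p$, and so implies (M). The condition can be read off from the linear kernel.

\begin{proposition}\label{criterion}
Condition {\rm(M)} holds if and only if, for some $p>1$,
\begin{equation}\tag{M*}
\sup_{t\ge1}\ \sup_{0\le s\le t}S_s\big(h_t(s)^p\big)(x)<\infty .
\end{equation}
If $L+\beta\in\mathcal R(D)$, then {\rm(M)} holds for all $x\in D$ and all nonzero $g\in C_c^+(D)$.
\end{proposition}

\subsection{Main results}
The process $Z$ is not a martingale, and in general it does not converge. Nevertheless, an $L^p$ bound determines its almost sure behaviour. Let $\mathcal H$ be the set of limit points of $h_t$ as $t\to\infty$, for locally uniform convergence on $[0,\infty)\times D$.

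\begin{theorem}[SLLN]\label{SLLN}
Let $x\in D$ and $g\in\mathcal G$ satisfy {\rm(M)}. Then every sequence of times tending to infinity has a subsequence along which $h_t$ converges, and $\mathcal H$ is compact. For $h\in\mathcal H$, the process $W^h_s=\langle h(s),X_s\rangle$ is a uniformly integrable $P_{\delta_x}$-martingale of mean one. Its limit $W^h_\infty$ has a version that is continuous in $h$, and the following statements hold.
\begin{itemize}
\item[(i)] Almost surely, simultaneously for all $h\in\mathcal H$ and all $t_k\to\infty$,
\[
h_{t_k}\to h\quad\Longrightarrow\quad
\frac{\langle g,X_{t_k}\rangle}{E_{\delta_x}\langle g,X_{t_k}\rangle}\to W^h_\infty .
\]
\item[(ii)] Almost surely on $\mathcal S$,
\[
0<\liminf_{t\to\infty}\frac{\langle g,X_t\rangle}{E_{\delta_x}\langle g,X_t\rangle}
\le\limsup_{t\to\infty}\frac{\langle g,X_t\rangle}{E_{\delta_x}\langle g,X_t\rangle}<\infty .
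\]
\item[(iii)] Almost sure convergence of $Z_t$, convergence of $Z_t$ in probability, and the strong ratio limit property are equivalent. When they hold, $h_t(s,y)\to e^{-\lambda s}\phi(y)$ for a positive solution of $(L+\beta-\lambda)\phi=0$, and
\[
Z_t\to W^\phi_\infty:=\lim_{s\to\infty}e^{-\lambda s}\langle\phi,X_s\rangle
\]
almost surely and in $L^r$ for some $r>1$. If $g\in C_c^+(D)$, then $\lambda=\lambda_c$.
\end{itemize}
\end{theorem}

In particular, we obtain the law asked for in \cite{EHK}, with no condition on the size of $f$ or on the rate of convergence of the mean.

\begin{corollary}[Vague convergence]\label{vague}
Let $L+\beta\in\mathcal R(D)$. Suppose that there are positive functions $\phi,\widetilde\phi,f$, with $f(t+s)/f(t)\to1$ for every $s$, such that
\begin{equation}\label{meanlimit}
f(t)e^{-\lambda_ct}S_tg(x)\to\phi(x)\langle g,\widetilde\phi\rangle<\infty,\qquad x\in D,\ g\in C_c^+(D).
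\end{equation}
Then for every $x\in D$, $P_{\delta_x}$-almost surely,
\begin{equation}\label{stronglaw}
f(t)e^{-\lambda_ct}\langle g,X_t\rangle\to\langle g,\widetilde\phi\rangle W_\infty^\phi\qquad\text{for all }g\in C_c^+(D).
\end{equation}
Moreover $E_{\delta_x}W^\phi_\infty=\phi(x)$, and $\{W_\infty^\phi>0\}=\mathcal S$ almost surely.

Hypothesis \eqref{meanlimit} is automatic if $L$ is symmetric and the positive solution at $\lambda_c$ is unique up to a constant. This covers all symmetric critical operators in $\mathcal R(D)$, product-critical or not.
\end{corollary}

Our second theorem gives a sharp range in which (M) holds whatever the arrangement of the medium. Let $p_\tau$ be the Gaussian kernel of $\frac12\Delta$, and define the \emph{lower average}
\[
\beta_*=\sup_{\tau>0}\ \inf_{y\in\R^d}(p_\tau*\beta)(y)\ \ge\ \liminf_{|y|\to\infty}\beta(y).
\]

\begin{theorem}[Sharp threshold]\label{threshold}
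Let $L=\frac12\Delta$ and $D=\R^d$, with $d\ge1$.
\begin{itemize}
\item[(i)] If $\lambda_c<2\beta_*$, then {\rm(M)} holds for every $x$ and every $g\in\mathcal G$. In particular, Theorem \ref{SLLN} applies to the local and total masses whenever $\sup\beta<2\inf\beta$.
\item[(ii)] For every $\theta>2$ there is a smooth $\beta$ with $1\le\beta\le\theta$, $\beta_*=1$ and $\lambda_c=\theta$ for which $P_{\delta_0}(\mathcal S)=1$, and yet $Z_t\to0$ in $P_{\delta_0}$-probability for every nonzero $g\in C_c^+(\R^d)$. When $d=1$, every such pair $(0,g)$ has the strong ratio limit property.
\end{itemize}
\end{theorem}

Thus the unrestricted statement that the process grows like its linear kernel is false, even for Brownian motion with a bounded branching rate. The moment condition cannot simply be deleted from Theorem \ref{SLLN}.

\begin{remark}\rm
We use the boundedness of the coefficients, so the Ornstein--Uhlenbeck examples of \cite{EHK} lie outside our setting. We do not decide whether (M) can be weakened to uniform integrability, or what happens when $\lambda_c=2\beta_*$. $\hfill\diamond$
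\end{remark}

\subsection{Outline}
Section \ref{detailed} relates these theorems to earlier work, and Section \ref{Examples} applies them. Section \ref{Proofs} contains the proofs.

\section{Detailed comparison with earlier results}\label{detailed}
The general almost sure theorems known to us require a positive recurrent spine. This is so in Asmussen and Hering \cite{AH}, Chen and Shiozawa \cite{CS} and \cite{EHK}. It remains so in the extension to superdiffusions \cite{EKW} and in the recent papers \cite{BBC,AD} on general and countable type spaces.

Outside that class, strong laws have been proved for particular motions. Watanabe \cite{W} treated homogeneous branching Brownian motion by Fourier analysis, and Biggins \cite{B} treated homogeneous branching random walks. Gaussian motions are considered in \cite{KLS}. For Brownian motion with drift and absorption on the half-line, a strong law was stated by Kesten \cite{K78} and proved some forty years later by Louidor and Saglietti \cite{LS}. Several of these papers allow general offspring laws. The uniform convergence of the martingales $W^h$ proved below is analogous to that in \cite{B}, but $\mathcal H$ comes with no analytic parametrization.

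The closest general results are weak laws. Engl\"ander \cite{E09} obtained one for non-ergodic superdiffusions under hypotheses on the scaling of the mean. Jonckheere and Saglietti \cite{JS} work on general state spaces with a constant branching rate. They assume asymptotics of the form \eqref{meanlimit}, with $f$ regularly varying and with uniform control in the starting point. They then prove that convergence in $L^2$ is equivalent to boundedness in $L^2$. For diffusions satisfying Assumption \ref{standing}, Theorem \ref{SLLN} gives almost sure conclusions from any moment above the first, for a variable branching rate, and without those asymptotics.

The strong ratio limit property is the subject of a conjecture of Davies \cite{D}; see \cite{Pi}. Counterexamples are known for Markov chains \cite{K95} and for graphs \cite{Ko}. Parts (i) and (ii) of Theorem \ref{SLLN} hold whether or not it fails.

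The constant $2$ has appeared for the Fisher--KPP equation on the line. Transition fronts exist when $\lambda_c<2\inf\beta$ \cite{Z}, and may fail to exist when $\lambda_c>2\inf\beta$ \cite{NRRZ}. The construction in \cite{Z} uses a pointwise gradient bound for positive solutions, which in higher dimensions is an extra hypothesis. We use a monotonicity formula instead (Lemma \ref{mono}). Without its distance term, this formula is a continuous time version of a theorem of Sa\u glam \cite{S}. Our proof is an entropy computation of the kind used for the Schr\"odinger problem \cite{CT}.

As in \cite{AH,EHK}, we compare the process with its conditional expectation at an earlier lattice time. Two arguments then replace the ergodicity of the spine. First, holomorphy of the semigroup improves a bare $L^p$ bound to exponential decay in $L^r$ for $r<p$ (Lemma \ref{key}). Second, up to exponentially small errors, the functions $h_t(n)$, $t\ge n+1$, can be handled in spaces of dimension polynomial in $n$. This makes the decay uniform in $t$ almost surely (Lemma \ref{maximal}).

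\section{Examples}\label{Examples}
In these examples $g\in C_c^+(D)$ is nonzero. We use \eqref{growth} and Lemma \ref{symmetric} from Section \ref{prelim}. The latter says that, for symmetric $L$, every limit point of $h_t$ has the form $e^{-\lambda_cs}\phi(y)$. Since $S_s(h_t(s))(x)=1$, (M*) is clear on any range of times where $h_t(s)$ is uniformly bounded. One such range is $t-s\le1$.

\begin{example}[Branching rates with a limit at infinity]\rm
Let $L=\frac12\Delta$ on $\R^d$ and $\beta(y)\to\beta_\infty>0$ as $|y|\to\infty$. Then $L+\beta\in\mathcal R(\R^d)$, however slow the convergence. Indeed, if $\lambda_c=\beta_\infty$, this follows from Theorem \ref{threshold}. Otherwise $\lambda_c>\beta_\infty$ is an eigenvalue with a positive eigenfunction in $L^2$. Then $m_t\ge ce^{\lambda_ct}$ for $t\geq 1$ and $\|S_tg\|_\infty\le Ce^{\lambda_ct}$, so $h_t$ is bounded.

If $\beta$ and $g$ are radial, then $\mathcal H$ is a single point, because the radial solution at $\lambda_c$ is unique up to a constant. Hence $Z_t$ converges almost surely. This includes $\beta(y)=2-(1+|y|^2)^{-\alpha/2}$ with $0<\alpha<2$, where $f$ is a stretched exponential. $\hfill\diamond$
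\end{example}

\begin{example}[Absorption on a Lipschitz surface]\label{lipschitz}\rm
Let $D$ be the region above the graph of a Lipschitz function. Let $L=\frac12\Delta+b\cdot\nabla$, with $b$ and $\beta>|b|^2/2$ constant. We use the following facts from \cite{GS}. There is a positive harmonic function $u$ on $D$ vanishing on $\partial D$. It is unique up to a constant and has at most polynomial growth. Put $V(t)=\int_{D\cap B(x,\sqrt t)}u^2$. For compact $K\subset D$ and $t\ge1$, the Dirichlet heat kernel satisfies
\[
p^D_t(y,z)\le\frac{Cu(y)}{V(t)}\quad(y\in D,\ z\in K),\qquad p_t^D(y,z)\ge\frac c{V(t)}\quad(y,z\in K).
\]
By Girsanov's theorem, $\lambda_c=\beta-|b|^2/2$ and $q_t(y,z)=e^{\lambda_ct+b\cdot(z-y)}p^D_t(y,z)$. Thus $S_tg\le Cm_t\phi$ for $t\ge1$, where $\phi(y)=e^{-b\cdot y}u(y)$. For $\epsilon>0$ and $t-s\ge1$, \eqref{growth} and a Gaussian integral give
\[
h_t(s)\le Ce^{-(\lambda_c-\epsilon)s}\phi,\qquad
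S_s(\phi^p)(x)\le Ce^{(\lambda_c+(p-1)^2|b|^2/2+\epsilon)s}.
\]
So (M*) holds when $(p-1)|b|^2<2\lambda_c$. Every limit point of $h_t(0)$ is a positive solution bounded by $C\phi$, and hence a multiple of $\phi$. The proof of Corollary \ref{vague} now gives \eqref{stronglaw}, with $\widetilde\phi(y)=e^{b\cdot y}u(y)$ and $f\asymp V$.

This holds throughout the supercritical regime, in particular for Lipschitz cones. For $d=1$ it is the local, dyadic case of \cite{K78,LS}. $\hfill\diamond$
\end{example}

\begin{example}[Any medium with enough branching]\rm
Let $D=\R^d$. We claim that $L+\beta+A\in\mathcal R(\R^d)$ for all large constants $A$.

First, $m_{t+1}\le Cm_t$, by an argument in the manner of Kingman and Orey \cite{KO}. By Harnack's inequality, $T=S_2-c_1S_1$ is a positive operator for some $c_1>0$. Let $n=\lfloor t/3\rfloor$ and $0\le k\le n$. Expanding $S_{t+k}=S_{t-3n}S_1^{n-k}(c_1S_1+T)^{n+k}$ gives
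\[
m_{t+k}=\sum_j\binom{n+k}jc_1^kw_j,
\]
where the $w_j\ge0$ do not depend on $k$. Passing from $k$ to $k+1$ multiplies the $j$th term by $c_1(n+k+1)/(n+k+1-j)$. For $j\le(1-\epsilon)n$ and $k=0$, this factor is at most $c_1/\epsilon$. For $(1-\epsilon)n<j\le n+1$ and $1\le k<\ell:=\lfloor\epsilon n\rfloor$, it is at least $c_1/(2\epsilon)$. Hence, for large $t$,
\[
m_{t+1}\le(c_1/\epsilon)m_t+(2\epsilon/c_1)^{\ell-1}m_{t+\ell}.
\]
The last term is $o(m_t)$ if $2\epsilon e^{\lambda_c}<c_1$, because $m_t=e^{\lambda_ct+o(t)}$.

A chain of Harnack inequalities from $y$ to $x$, together with \eqref{growth}, now gives $h_t(s,y)\le Ce^{C|y-x|}$. Therefore $S_s(h_t(s)^2)(x)\le Ce^{Cs}$. Adding $A$ to $\beta$ multiplies the left side by $e^{-As}$, which proves the claim. $\hfill\diamond$
\end{example}

\begin{example}[Comparable to the mean, but not convergent]\rm
Take $L=\frac12\Delta$ on $\R$, $x=0$, $1<\theta<2$ and $\gamma=\sqrt{2(\theta-1)}$. Let $\beta-1$ be a sum of disjoint smooth plateaux of height $\theta-1$, placed alternately to the right and to the left of $[-1,1]$. By Theorem \ref{threshold}, $Z_t$ stays bounded away from $0$ and $\infty$ for large $t$.

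Choose the plateaux inductively. With only the first $k$ present, $h_t(0)$ converges to the ground state $\phi_k$, normalized by $\phi_k(0)=1$. Suppose the $k$th plateau is on the right, and lengthen it. The top eigenvalue then tends to $\theta$. On $[-1,1]$, $\phi_k$ tends to the solution at $\theta$ that decays at $-\infty$. That solution is increasing, and its value at $1$ is at least $\cosh\gamma$. For a plateau on the left, the corresponding solution is decreasing, and its value at $1$ is at most $1$.

Now choose $t_k\geq k$ with $h_{t_k}(0,1)$ close to $\phi_k(1)$. Put all later plateaux so far away that this remains true. Then $h_t(0,1)$ oscillates, and $Z_t$ does not converge even in probability. $\hfill\diamond$
\end{example}

\section{Proofs}\label{Proofs}
\subsection{Preliminaries}\label{prelim}
Fix $x$ and $g$, and work under $P=P_{\delta_x}$. Let $\mu_s$ be the mean measure of $X_s$, so that $\mu_s(\mathrm dy)=q_s(x,y)\dd y$ for $s>0$. Positive constants $C,c$ may change from line to line. They depend on the fixed data, but never on the time variables.

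We use four standard facts. For the first two see \cite[Chapters 1 and 6]{O}, for the third \cite{A}, and for the fourth \cite[Chapter 4]{P}.

\begin{itemize}
\item[(S1)] The kernel is positive and continuous, and
\[
q_t(y,z)\le Ct^{-d/2}\exp\{Ct-|y-z|^2/(Ct)\}.
\]
In particular $\mu_s(|y-x|\ge k)\le Ce^{Cs-k^2/(Cs)}$. Also $S_t1\le e^{\kappa t}$.
\item[(S2)] On $L^2(D)$, $S_t$ is the semigroup of a sectorial form with domain $H_0^1(D)$. It therefore extends holomorphically to a sector $|\arg z|<\vartheta_0<\pi/2$, in which $\|S_z\|\le e^{C|z|}$.
\item[(S3)] (Harnack's inequality.) For compact $K\subset D$, Borel $\psi\ge0$, $t\ge1$ and $0\le u\le2$,
\[
\sup_KS_t\psi\le C_K\inf_KS_{t+1}\psi,\qquad S_t\psi\le C_KS_{t+u}\psi\ \text{ on }K.
\]
If $D=\R^d$, the same constant serves for all translates of $K$.
\item[(S4)] If $\psi\in C_c^+(D)$ is nonzero, then $t^{-1}\log S_t\psi(x)\to\lambda_c$.
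\end{itemize}

Jensen's inequality gives
\begin{equation}\label{jensen}
|S_u\psi|^r\le e^{\kappa u(r-1)}S_u|\psi|^r,\qquad r\ge1 .
\end{equation}
Moreover, for each $\lambda<\lambda_c$ there is $c>0$ such that
\begin{equation}\label{growth}
S_{t+u}\psi(x)\ge ce^{\lambda u}S_t\psi(x),\qquad t\ge1,\ u\ge0,\ \psi\ge0 .
\end{equation}
For $u\le2$ this is (S3). For $u>2$, take a closed ball $K\subset D$ about $x$. Then $S_{t+u}\psi(x)\ge S_{u-1}\one_K(x)\inf_KS_{t+1}\psi$, and (S3) and (S4) apply. In particular $m_t\ge ce^{\lambda t}$ for $t\ge1$.

\begin{lemma}\label{onestep}
For $1\le r\le2$, $s\ge0$, $0\le u\le2$ and bounded Borel $\psi$,
\[
E\big|\langle\psi,X_{s+u}\rangle-\langle S_u\psi,X_s\rangle\big|^r\le C\int|\psi|^r\dd\mu_{s+u}.
\]
\end{lemma}
\begin{proof}
The case $r=1$ is immediate. The second moment formula and \eqref{jensen} give
\[
E_{\delta_y}\langle\psi,X_u\rangle^2=S_u(\psi^2)(y)+2\int_0^uS_v\big(\beta(S_{u-v}\psi)^2\big)(y)\dd v\le CS_u(\psi^2)(y).
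\]
Adding the conditional variances of the families alive at time $s$ proves the case $r=2$. The expression inside the modulus is linear in $\psi$, so the Riesz--Thorin theorem gives the remaining cases.
\end{proof}

\begin{lemma}\label{compact}
Condition {\rm(M*)} implies
\begin{equation}\label{doubling}
m_{t+1}\le Cm_t,\qquad t\ge1 .
\end{equation}
Whenever \eqref{doubling} holds, the following are true.
\begin{itemize}
\item[(a)] $m_{t+u}\asymp m_t$ for $t\ge1$, uniformly for $u\geq0$ in bounded sets.
\item[(b)] Every sequence of times tending to infinity has a subsequence along which $h_t$ converges. The set $\mathcal H$ is compact and consists of positive solutions of $(\partial_s+L+\beta)h=0$.
\item[(c)] If $g,g'\in C_c^+(D)$ are nonzero and $x'\in D$, then $S_tg'(x')\asymp m_t$ for $t\ge1$.
\end{itemize}
\end{lemma}
\begin{proof}
Under (M*), the functions $h_t(3)$, $t\ge4$, have integral one and are uniformly integrable for the finite measure $\mu_3$. So there is a compact $K\ni x$ with $\int_Kh_t(3)\dd\mu_3\ge\frac12$ for all $t\ge4$. By (S3),
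\[
m_t\le C\sup_KS_{t-3}g\le Cm_{t-2}\le Cm_{t-1}.
\]
This proves \eqref{doubling}, since $m$ is positive and continuous.

Part (a) follows from \eqref{doubling} and \eqref{growth}. By (a) and (S3), on each compact subset of $\R\times D$ the functions $h_t$ are eventually bounded above and away from zero. Interior Schauder estimates give convergent subsequences, and their limits solve the equation. A diagonal argument shows that $\mathcal H$ is compact. Part (c) follows from (a), (S3), and the inequalities $g'\le CS_1g$ and $g\le CS_1g'$.
\end{proof}

The next lemma is essentially known; compare \cite{D,Pi}.

\begin{lemma}\label{symmetric}
Let $L$ be symmetric and $g\in C_c^+(D)$. Then $m_{t+u}\le Ce^{\lambda_cu}m_t$ for $t\ge1$ and $u\ge0$. Every $h\in\mathcal H$ has the form $e^{-\lambda_cs}\phi(y)$, where $\phi>0$ and $(L+\beta-\lambda_c)\phi=0$.
\end{lemma}
\begin{proof}
The semigroup is self-adjoint for $(\psi,\psi')=\int\psi\psi'e^{2U}\dd y$. Write $(g,S_tg)=\int e^{\xi t}\sigma(\mathrm d\xi)$, where $\sigma$ is the spectral measure of $g$. By (S3) and (S4), the top of the support of $\sigma$ is $\lambda_c$. The normalized measures $e^{\xi t}\sigma(\mathrm d\xi)$ therefore concentrate at $\lambda_c$. With (S3) this gives $m_t\asymp(g,S_tg)$, and the first assertion follows.

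For $g'\in C_c^+(D)$ we have $(g',S_tg')\le C(g,S_{t+2}g)\le Cm_t$. Hence, for $u\ge0$,
\[
\big(g',S_{t+u}g-e^{\lambda_cu}S_tg\big)^2\le(g',S_tg')\int(e^{\xi u}-e^{\lambda_cu})^2e^{\xi t}\sigma(\mathrm d\xi)=o(m_t^2).
\]
Thus $h(0)=e^{\lambda_cu}h(u)$ for $h\in\mathcal H$, and Lemma \ref{compact}(b) completes the proof.
\end{proof}

\subsection{A bridge approach}
For fixed $t$, define probability measures
\[
\nu_s(\mathrm dy)=h_t(s,y)\mu_s(\mathrm dy),\qquad 0\le s\le t .
\]
They are the marginals of the bridge followed by a typical line of descent contributing to $m_t$. This bridge takes the place of the spine. We shall show that $h_t(s)$ is exponentially small along it.

The idea is as follows. Suppose the bridge lay, with substantial probability, in a set that is sparsely populated at time $s$. Slightly earlier that set is almost empty, so (M*) keeps the bridge out of it. As a function of time, the logarithm of the probability of lying in the set would then have a concave corner at $s$. The next lemma rules this out.

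\begin{lemma}\label{corner}
For all $A,c_0>0$ there is $\epsilon(A,c_0)>0$ with the following property. Let $v$ be subharmonic near the closed unit disc. Suppose that $v\le A$ on the disc and $v(w)\le c_0\min(w,0)$ for $w\in[-1,1]$. Then $v(0)\le-\epsilon(A,c_0)$.
\end{lemma}
\begin{proof}
On the upper half-disc write $w=\varrho e^{i\vartheta}$, and consider the harmonic functions
\[
\operatorname{Im}(w\log w)=\varrho(\vartheta\cos\vartheta+\sin\vartheta\log\varrho),\qquad
\omega(w)=\frac2\pi\arg\frac{1+w}{1-w}.
\]
The first equals $\pi\min(w,0)$ on the diameter and is at least $-\pi$ on the semicircle. The second equals $0$ on the diameter and $1$ on the semicircle, and $\omega(w)\le\frac4\pi\arctan\varrho\le2\varrho$. The maximum principle, with exceptional points $\pm1$, gives
\[
v(w)\le\frac{c_0}\pi\operatorname{Im}(w\log w)+(A+c_0)\omega(w).
\]
The same bound holds for $v(\bar w)$. Averaging over $|w|=\varrho$ gives
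\[
v(0)\le2\varrho\Big(\frac{c_0}{\pi^2}\log\varrho+A+c_0\Big).
\]
The right side is negative for small $\varrho$.
\end{proof}

\begin{lemma}\label{key}
Suppose {\rm(M*)} holds with $p\in(1,2]$, and let $1<r<p$. Then
\[
\int h_t(s)^r\dd\mu_s\le Ce^{-cs},\qquad t\ge1,\ 0\le s\le t .
\]
\end{lemma}
\begin{proof}
Put $B=\{y:h_t(s,y)>e^{-\delta s}\}$. It suffices to find $\delta>0$ such that
\begin{equation}\label{target}
\nu_s(B)\le Ce^{-\delta s}
\end{equation}
for all large $s$ and all $t\ge s$. Indeed, H\"older's inequality and (M*) give
\[
\int h_t(s)^r\dd\mu_s=\int h_t(s)^{r-1}\dd\nu_s\le e^{-\delta(r-1)s}+C\nu_s(B)^{(p-r)/(p-1)} .
\]
With $p'=p/(p-1)\ge2$, they also give
\begin{equation}\label{holder}
\nu_u(B')\le C\mu_u(B')^{1/p'}\qquad\text{for Borel }B'\subseteq D,\ 0\le u\le t .
\end{equation}

Let $\alpha=\lambda_c/(4\kappa)\le\frac14$ and $T=(1+\alpha)s$. If $t\le T$, then
\[
h_t(s)\le\|g\|_\infty e^{\kappa\alpha s}/m_t\le Ce^{-\lambda_cs/4}.
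\]
In this case $B$ is empty for large $s$, provided $\delta<\lambda_c/4$. Assume from now on that $t>T$.

\emph{Step 1: truncation.} Let
\[
G=\{y:h_t(T,y)\le e^s,\ |y-x|\le Ms\},\qquad \psi=h_t(T)\one_G.
\]
For a large constant $M$, Markov's inequality and (S1) give $\mu_T(G^c)\le Ce^{-s}$. So $\nu_T(G^c)\le Ce^{-s/p'}$ by \eqref{holder}. Also $\|\psi\|_{L^2(D)}\le Cs^{d/2}e^s$.

\emph{Step 2: complex time.} Put $\rho=\frac12\alpha\sin\vartheta_0$ and
\[
F(z)=\big\langle q_1(x,\cdot),\,S_{z-1}(\one_BS_{T-z}\psi)\big\rangle .
\]
For large $s$, both $z-1$ and $T-z$ lie in the sector of (S2) when $|z-s|\le\rho s$. Thus $F$ is holomorphic near this disc, and $|F|\le e^{As}$ on it. The constant $A$ does not depend on $s$, $t$ or $\delta$.

For real $u$ in the disc, $F(u)=\int_BS_{T-u}\psi\dd\mu_u$. Since $h_t(u)=S_{T-u}h_t(T)$,
\begin{equation}\label{Freal}
0\le F(u)\le\nu_u(B)\le1,\qquad \nu_s(B)\le F(s)+\nu_T(G^c).
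\end{equation}

\emph{Step 3: earlier times.} Markov's inequality gives $\mu_s(B)\le e^{\delta s}$. For $(1-\rho)s\le u\le s$, \eqref{growth} then gives $\mu_u(B)\le Ce^{\delta s-\lambda_c(s-u)/2}$. By \eqref{holder} and \eqref{Freal}, for large $s$,
\[
F(u)\le\exp\{\delta s-\lambda_c(s-u)/(2p')\}.
\]

Consequently, unless $F\equiv0$, the function
\[
v(w)=s^{-1}\log|F(s+\rho sw)|-\delta
\]
satisfies the hypotheses of Lemma \ref{corner} with $c_0=\lambda_c\rho/(2p')$. Choose $\delta$ smaller than each of $\epsilon(A,c_0)/2$, $1/p'$ and $\lambda_c/4$. Then $F(s)\le e^{-\delta s}$, which is also true if $F\equiv0$. Now \eqref{Freal} and Step 1 give \eqref{target}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Condition (M) implies (M*), because
\[
S_s(h_t(s)^p)(x)=E\langle h_t(s)^p,X_s\rangle\le EZ_t(s)^p\le EZ_t^p .
\]
Conversely, assume (M*). By Jensen's inequality for $\nu_s$ we may take $p\le2$. Write
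\[
Z_t=1+\sum_{n=1}^{\lfloor t\rfloor}\big(Z_t(n)-Z_t(n-1)\big)+\big(Z_t(t)-Z_t(\lfloor t\rfloor)\big).
\]
Let $1<r<p$. By Lemmas \ref{onestep} and \ref{key}, the $n$th summand has $L^r$ norm at most $Ce^{-cn}$, and the last term has bounded $L^r$ norm. So (M) holds with exponent $r$.

Finally, let (M*) hold for $(x,g)$ with $g\in C_c^+(D)$, and let $h'_t$ correspond to another such pair $(x',g')$. By Lemma \ref{compact} and $g'\le CS_1g$, we have $h_t'(s)\le Ch_{t+2}(s+1)$. By (S3), $S_s\psi(x')\le CS_{s+1}\psi(x)$ for $\psi\ge0$ and $s\ge1$. This gives (M*) for $(x',g')$ when $s\ge1$. The case $s<1$ reduces to $s=1$ by \eqref{jensen}.
\end{proof}

\subsection{Proof of Theorem \ref{SLLN}: lattice times}
Lemma \ref{key} controls the martingale $Z_t(\cdot)$ for each $t$ separately. We need to control all $t$ at once, with no information on how $h_t$ varies with $t$. We do so by finite-dimensional approximation. Let $B_k=\{y\in D:|y-x|<k\}$.

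\begin{lemma}\label{rank}
For each integer $k\ge1$ there is a linear space $V_k$ of bounded functions, continuous on $B_k$ and zero elsewhere, with $\dim V_k\le Ck^{1+3d/2}$ and the following property. For every Borel $\psi$ with $|\psi|\le1$ there is $v\in V_k$ such that
\[
|S_1\psi-v|\le C(e^{-k}+\one_{D\setminus B_k})\quad\text{on }D.
\]
\end{lemma}
\begin{proof}
Let $\chi$ be multiplication by $\one_{B_{2k}}$, and let $\Theta=\chi S_{1/(2k)}\chi$. The difference $S_1\psi-S_{1/2}\Theta^k\chi\psi$ involves only paths that are outside $B_{2k}$ at one of the times $\frac12+\frac i{2k}$, $0\le i\le k$. By (S1), its modulus on $B_k$ is at most $C(k+1)e^{-k^2/C}\le Ce^{-k}$.

Again by (S1), the squared Hilbert--Schmidt norm of $\Theta$ on $L^2(D)$ is at most $Ck^{d/2}|B_{2k}|\le Ck^{3d/2}$. Splitting its singular values at $e^{-2}$, write $\Theta=\Theta_0+\Theta_1$ with $\operatorname{rank}\Theta_0\le Ck^{3d/2}$ and $\|\Theta_1\|\le e^{-2}$. Then
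\[
\Theta^k-\Theta_1^k=\sum_{i=0}^{k-1}\Theta^i\Theta_0\Theta_1^{k-1-i}
\]
has rank at most $Ck^{1+3d/2}$. The operator $S_{1/2}$ maps $L^2(D)$ boundedly into the bounded continuous functions, so
\[
\|S_{1/2}\Theta_1^k\chi\psi\|_\infty\le Ce^{-2k}k^{d/2}\le Ce^{-k}.
\]
Take for $V_k$ the range of $\one_{B_k}S_{1/2}(\Theta^k-\Theta_1^k)$. Outside $B_k$, use $|S_1\psi|\le e^\kappa$.
\end{proof}

\begin{lemma}\label{maximal}
Under {\rm(M)} there are random variables $\Gamma_n$, $n\ge1$, such that
\[
\sup_{t\ge n+1}|Z_t(n)-Z_t(n-1)|\le\Gamma_n,\qquad E\Gamma_n\le Ce^{-cn}.
\]
\end{lemma}
\begin{proof}
Take $p\in(1,2]$ for which (M*) holds, and fix $1<r<r'<p$. Put
\[
\Delta_n(\psi)=\langle\psi,X_n\rangle-\langle S_1\psi,X_{n-1}\rangle .
\]
Split $h_t(n+1)=\sum_{j\ge0}\psi_{t,j}$. Here $\psi_{t,0}$ is the part where this function is at most $1$. For $j\ge1$, $\psi_{t,j}$ is the part where it lies in $(e^{j-1},e^j]$. The sum is finite for each $t$, and
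\begin{equation}\label{layers}
Z_t(n)-Z_t(n-1)=\sum_{j\ge0}\Delta_n(S_1\psi_{t,j}).
\end{equation}
For $j\ge1$ we have $\psi_{t,j}^r\le e^{-(r'-r)(j-1)}h_t(n+1)^{r'}$. So \eqref{jensen} and Lemma \ref{key} give
\[
\|S_1\psi_{t,j}\|_{L^r(\mu_n)}\le Ce^{-c(n+j)},\qquad j\ge0,\ t\ge n+1 .
\]

Fix $n$ and $j$. Apply Lemma \ref{rank} to $e^{-j}\psi_{t,j}$ with $k=M(n+j)$, where $M$ is a large fixed integer. We obtain $v_t\in V_k$ with
\[
|S_1\psi_{t,j}-v_t|\le\varepsilon_{n,j}:=Ce^j(e^{-k}+\one_{D\setminus B_k}).
\]
By (S1), if $M$ is large enough, the norms of $\varepsilon_{n,j}$ in $L^1(\mu_n)$ and $L^r(\mu_n)$ are at most $Ce^{-(n+j)}$. Hence $\|v_t\|_{L^r(\mu_n)}\le Ce^{-c(n+j)}$.

Since $\mu_n$ has a positive density, $\|\cdot\|_{L^r(\mu_n)}$ is a norm on $V_k$. By Auerbach's lemma, $V_k$ has a basis $(e_i)$ of unit vectors whose coordinate functionals have norm one. Therefore
\[
|\Delta_n(S_1\psi_{t,j})|\le Ce^{-c(n+j)}\sum_i|\Delta_n(e_i)|+\langle\varepsilon_{n,j},X_n\rangle+\langle S_1\varepsilon_{n,j},X_{n-1}\rangle .
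\]
The right side does not depend on $t$. Lemma \ref{onestep} gives $E|\Delta_n(e_i)|\le C$, so its expectation is at most $C(n+j)^{1+3d/2}e^{-c(n+j)}$. Let $\Gamma_n$ be the sum of these right sides over $j$, and use \eqref{layers}.
\end{proof}

In particular, almost surely $\sum_n\Gamma_n<\infty$, and
\begin{equation}\label{uniform}
|Z_t(n)-Z_t(N)|\le\sum_{i>N}\Gamma_i\qquad\text{for all integers }0\le N\le n\text{ and all }t\ge n+1 .
\end{equation}

\subsection{From lattice times to continuous time}
\begin{lemma}\label{upgrade}
Under {\rm(M)}, $\sup_{n+1\le t\le n+2}|Z_t-Z_t(n)|\to0$ almost surely.
\end{lemma}
\begin{proof}
Put
\[
R_n(\psi)=\sup_{n\le t\le n+2}\big|\langle\psi,X_t\rangle-\langle S_{t-n}\psi,X_n\rangle\big| .
\]
By Lemma \ref{compact}(a) it suffices to show that $R_n(g)/m_n\to0$ almost surely. Recall that $m_n$ grows exponentially.

\emph{Local mass.} Let $g\in C_c^+(D)$. First take $\psi\in C_c^\infty(D)$, with support $K$, and let $\psi^*=(L+\beta)\psi$. The process
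\[
N_t=\langle\psi,X_t\rangle-\langle\psi,X_n\rangle-\int_n^t\langle\psi^*,X_u\rangle\dd u
\]
is a martingale, and $EN_{n+2}^2=\int_n^{n+2}\langle\nabla\psi\cdot a\nabla\psi+\beta\psi^2,\mu_u\rangle\dd u$. Moreover,
\[
\langle\psi,X_t\rangle-\langle S_{t-n}\psi,X_n\rangle=N_t+\int_n^t\big(\langle\psi^*,X_u\rangle-\langle S_{u-n}\psi^*,X_n\rangle\big)\dd u .
\]
Doob's inequality, Lemma \ref{onestep} and $\one_K\le CS_1g$ give
\[
ER_n(\psi)^2\le C\int_n^{n+2}\mu_u(K)\dd u\le Cm_n.
\]
Hence $R_n(\psi)/m_n\to0$ almost surely.

Now fix $0\le\Psi\in C_c^\infty(D)$ equal to $1$ near the support of $g$. For each $\epsilon>0$ there is $\psi\in C_c^\infty(D)$ with $|g-\psi|\le\epsilon\Psi$. Then
\[
R_n(g)\le R_n(\psi)+\epsilon R_n(\Psi)+2\epsilon\sup_{n\le t\le n+2}\langle S_{t-n}\Psi,X_n\rangle .
\]
Since $\Psi\le CS_1g$, \eqref{uniform} with $N=0$ gives
\[
\langle S_{t-n}\Psi,X_n\rangle\le Cm_{t+1}Z_{t+1}(n)\le Cm_n\Big(1+\sum_i\Gamma_i\Big).
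\]
Divide by $m_n$, let $n\to\infty$, and then let $\epsilon\downarrow0$ along a sequence.

\emph{Total mass.} Let $g=1$. The increment $X_t(D)-X_n(D)$ is the number of fissions in $(n,t]$ minus the number of killings. Let $N_t$ be either count, and put $\bar N_t=E(N_t\mid\mathcal F_n)$. Both processes are nondecreasing. The second is continuous, because $t\mapsto S_t1(y)$ and $t\mapsto\int_0^tS_u\beta(y)\dd u$ are. By comparison with a Yule process, the conditional mean and variance of $N_t$ are at most $CX_n(D)$ for $t\le n+2$.

Divide $[n,n+2]$ at $\mathcal F_n$-measurable times into $k$ intervals on which $\bar N$ has equal increments. By monotonicity, $\sup_t|N_t-\bar N_t|$ is at most its maximum over these times plus $CX_n(D)/k$. Thus
\[
E\sup_t|N_t-\bar N_t|\le C\sqrt{km_n}+Cm_n/k .
\]
The choice $k=\lceil m_n^{1/3}\rceil$ gives $ER_n(1)\le Cm_n^{2/3}$. So $\sum_nR_n(1)/m_n<\infty$ almost surely.
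\end{proof}

\begin{proof}[Proof of Theorem \ref{SLLN}]
The compactness statements are in Lemma \ref{compact}. If $h_{t_k}\to h$, then $Z_{t_k}(s)\to W_s^h$ pathwise, because $X_s$ has finitely many atoms. The martingales $Z_{t_k}(\cdot)$ are uniformly bounded in $L^p$. Hence $W^h$ is a martingale of mean one, bounded in $L^p$.

Passing to the limit in \eqref{uniform} gives $\sup_{h\in\mathcal H}|W_n^h-W_N^h|\le\sum_{i>N}\Gamma_i$. So the continuous functions $h\mapsto W_n^h$ converge uniformly, almost surely. We take their limit as the version of $W_\infty^h$. Note that $E\sup_hW_\infty^h\le1+\sum_iE\Gamma_i<\infty$.

\smallskip
(i) Work on the almost sure event where $\sum\Gamma_i<\infty$ and Lemma \ref{upgrade} holds. Let $h_{t_k}\to h$ and $n_k=\lfloor t_k\rfloor-1$. For fixed $N$ and large $k$,
\[
|Z_{t_k}-W_\infty^h|\le|Z_{t_k}-Z_{t_k}(n_k)|+|Z_{t_k}(N)-W_N^h|+2\sum_{i>N}\Gamma_i .
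\]
Let $k\to\infty$, and then $N\to\infty$.

\smallskip
(ii) By (i), $\limsup Z_t=\max_{\mathcal H}W^h_\infty<\infty$. It remains to show that $\mathcal S$ is almost surely contained in
\[
\mathcal A=\Big\{\liminf_{t\to\infty}\langle g,X_t\rangle/m_t>0\Big\}.
\]
By Lemma \ref{compact}(a), this event is invariant under time shifts.

Start $N$ independent copies of the process at $x$. Their limits $h\mapsto W_\infty^h$ are i.i.d.\ integrable elements of the separable Banach space $C(\mathcal H)$, with mean $1$. By the law of large numbers in that space, for some $N$ their sum has a positive minimum with positive probability. By (i), $P_{N\delta_x}(\mathcal A)>0$.

For each $k\ge1$, the law of $X_1$ under $P_{N\delta_x}$, restricted to $k$-particle configurations, has a Lebesgue density. Under any $P_{\delta_y}$ the corresponding density is strictly positive. Indeed, $\beta\not\equiv0$, so with positive probability there are $k$ particles at time $\frac12$, and these may then move without branching. The Markov property at time $1$ now gives
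\[
\pi(y):=P_{\delta_y}(\mathcal A)>0\qquad\text{for all }y\in D .
\]
Considering the event of no fission before time $1$, we get $\pi\ge e^{-2\kappa}S_1\pi$. So $\pi$ is bounded away from zero on each compact $K$.

Let $\tau_n=\inf\{t\ge n:X_t(K)>0\}$. On $\{\tau_n<\infty\}$, the strong Markov and branching properties give $P(\mathcal A\mid\mathcal F_{\tau_n})\ge\inf_K\pi$. By L\'evy's zero-one law, $\mathcal A$ occurs almost surely on $\bigcap_n\{\tau_n<\infty\}$. Exhausting $D$ by compact sets proves (ii).

\smallskip
(iii) If $\mathcal H$ is a single point, (i) gives almost sure convergence, and (M) gives convergence in $L^r$ for $r<p$. Conversely, suppose $Z_t\to Z$ in probability. Then, for each $h\in\mathcal H$, $W_\infty^h=Z$ almost surely, and so $\langle h(s),X_s\rangle=E(Z\mid\mathcal F_s)$. Restrict to the event that $X_s$ is a single particle, whose position has a positive density. It follows that any two elements of $\mathcal H$ agree for $s>0$, and hence everywhere.

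If $h_t\to h$, the identity $h_t(s,y)=h_t(s,x)h_{t-s}(0,y)$ gives $h(s,y)=h(s,x)h(0,y)$. The function $h(s,x)=\lim m_{t-s}/m_t$ is continuous and multiplicative in $s$, so it equals $e^{-\lambda s}$. Put $\phi=h(0)$. The equation for $\phi$ follows from Lemma \ref{compact}(b). If $g\in C_c^+(D)$, then (S4) forces $\lambda=\lambda_c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{vague}]
By \eqref{meanlimit}, for every nonzero $g\in C_c^+(D)$ the only element of $\mathcal H$ is $e^{-\lambda_cs}\phi(y)/\phi(x)$. Proposition \ref{criterion} and Theorem \ref{SLLN} give \eqref{stronglaw} for each $g$, as well as the mean of the limit and its positivity on $\mathcal S$. A countable convergence-determining family gives \eqref{stronglaw} for all $g$ at once. Off $\mathcal S$ the left side of \eqref{stronglaw} is eventually zero.

Now let $L$ be symmetric, with unique positive solution $\phi$ at $\lambda_c$. By Lemma \ref{symmetric}, $h_t\to e^{-\lambda_cs}\phi(y)/\phi(x)$ for all $x$ and all nonzero $g\in C_c^+(D)$. This convergence is all that we use below, so the argument also covers Example \ref{lipschitz}. Put $\widetilde\phi=\phi e^{2U}$ and fix a pair $(x_0,g_0)$. The identity $(g_0,S_tg)=(g,S_tg_0)$ gives
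\[
S_tg(x)\frac{\langle g_0,\widetilde\phi\rangle}{\phi(x)}\sim S_tg_0(x_0)\frac{\langle g,\widetilde\phi\rangle}{\phi(x_0)} .
\]
So \eqref{meanlimit} holds with $f(t)=e^{\lambda_ct}\phi(x_0)\langle g_0,\widetilde\phi\rangle/S_tg_0(x_0)$, and $f(t+s)/f(t)\to1$.
\end{proof}

\subsection{Proof of Theorem \ref{threshold}}
Now $L=\frac12\Delta$ and $D=\R^d$. Tile $\R^d$ by unit cubes $Q_z$, $z\in\mathbb Z^d$, with $x\in Q_0$. Put
\[
G_z(s)=\langle\one_{Q_0},S_s\one_{Q_z}\rangle,\qquad R_z=\operatorname{dist}(Q_0,Q_z),\qquad
\ell_z(s)=\log G_z(s)+\frac{R_z^2}{2s}.
\]

\begin{lemma}\label{mono}
The function $s\mapsto\ell_z(s)/s$ is nondecreasing on $(0,\infty)$.
\end{lemma}
\begin{proof}
We drop the index $z$. It suffices to work on a large flat torus, with $\beta$ multiplied by a smooth cutoff. Indeed, by the Feynman--Kac formula, the resulting $G(s)$ converges to the original one as the torus and the cutoff grow.

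Fix $s$. For $0<\tau<s$ define
\[
u=S_\tau\one_{Q_0},\qquad w=\frac{S_{s-\tau}\one_{Q_z}}{G(s)},\qquad \rho=uw,\qquad V=\tfrac12\nabla\log\frac wu .
\]
The functions $u$ and $w$ are positive classical solutions of the forward and backward equations. By symmetry, $\rho$ is a probability density and
\[
\int w\,\partial_\tau u=-\int u\,\partial_\tau w=\frac{G'(s)}{G(s)},\qquad
\partial_\tau\rho=\tfrac12(w\Delta u-u\Delta w)=-\nabla\cdot(\rho V).
\]
For $\Phi(\tau)=\int\rho\log(w/u)$, integration by parts therefore gives
\begin{equation}\label{entropy}
\Phi'(\tau)=2\int\rho|V|^2-2\frac{G'(s)}{G(s)} .
\end{equation}

The density $\rho$ concentrates on $Q_0$ as $\tau\downarrow0$ and on $Q_z$ as $\tau\uparrow s$. Test the continuity equation against the $1$-Lipschitz function $\operatorname{dist}(\cdot,Q_0)$. This gives $R\le\int_0^s\!\int\rho|V|$, and so $\int_0^s\!\int\rho|V|^2\ge R^2/s$.

By Jensen's inequality,
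\[
\Phi=\int\rho\log\frac{w^2}\rho\le\log\int w^2,\qquad -\Phi=\int\rho\log\frac{u^2}\rho\le\log\int u^2 .
\]
The first bound tends to $-2\log G(s)$ as $\tau\uparrow s$, and the second tends to $0$ as $\tau\downarrow0$. Integrating \eqref{entropy}, we obtain
\[
s\frac{G'(s)}{G(s)}-\log G(s)\ge\frac{R^2}s .
\]
This says exactly that $(\ell(s)/s)'\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}(i)]
Choose $\lambda>\lambda_c$ and $\beta_0<\beta_*$ with $\lambda<2\beta_0$, and put $v=\sqrt{2\beta_0}$. Then choose $0<v_1<v$ and $p>1$ such that
\begin{equation}\label{choice}
p\lambda<\beta_0+v_1^2/2 .
\end{equation}
We verify (M*) for this $p$.

\emph{A lower bound.} Let $\beta_0<\beta_1<\beta_*$. A Brownian bridge of length $s$ is Gaussian at time $u$, with variance $u(s-u)/s$ in each coordinate. By the definition of $\beta_*$, the expected integral of $\beta$ along it is at least $\beta_1s-C$, whatever its endpoints. Jensen's inequality gives $q_s(y,y')\ge ce^{\beta_1s}p_s(y-y')$. Hence
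\begin{equation}\label{lower}
\ell_z(s)\ge\beta_0s-C\quad\text{and}\quad G_z(s)\ge c,\qquad\text{if }s\ge1\text{ and }R_z\le vs .
\end{equation}

\emph{An upper bound.} We have $m_{t+u}\le Ce^{\lambda u}m_t$ for $t\ge1$ and $u\ge0$. For $g\in C_c^+(\R^d)$ this is Lemma \ref{symmetric}. For $g=1$, recall that $\|S_u\|_{L^2\to L^2}=e^{\lambda_cu}$ \cite[Section 4.10]{P}. With (S1) this gives $q_u\le Ce^{\lambda_cu}$ for $u\ge2$. Using this bound within distance $Mu$ of the starting point, and (S1) beyond, we get $S_u1\le Ce^{\lambda u}$, as required.

For $t-s\le1$ the function $h_t(s)$ is bounded, and the case $s<1$ reduces to $s=1$ by \eqref{jensen}. So assume $1\le s\le t-1$, and put $\sigma=s+1$. For every $\sigma'\ge\sigma$, two applications of (S3) give
\[
G_z(\sigma')\sup_{Q_z}S_{t-s}g\le C\langle\one_{Q_0},S_{\sigma'+t-s+1}g\rangle\le Cm_{t+\sigma'-s+2}.
\]
Therefore
\begin{equation}\label{hbound}
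\sup_{Q_z}h_t(s)\le\frac{Ce^{\lambda(\sigma'-\sigma)}}{G_z(\sigma')},\qquad\sigma'\ge\sigma .
\end{equation}

\emph{Near cubes.} If $R_z\le v\sigma$, take $\sigma'=\sigma$. By \eqref{lower} and \eqref{hbound}, $h_t(s)\le C$ on $Q_z$. Since $\int h_t(s)\dd\mu_s=1$, these cubes together contribute at most $C$ to $\int h_t(s)^p\dd\mu_s$.

\emph{Far cubes.} If $R_z>v\sigma$, take $\sigma'=R_z/v_1$. Then \eqref{lower} applies at time $\sigma'$, and $\sigma'-\sigma\ge cR_z$. By Lemma \ref{mono},
\[
\ell_z(\sigma')-\ell_z(\sigma)\ge(1-\sigma/\sigma')\ell_z(\sigma')\ge\beta_0(\sigma'-\sigma)-C .
\]
Since $R_z^2/(\sigma\sigma')\ge v_1^2$, it follows that
\[
\frac{G_z(\sigma)}{G_z(\sigma')}\le C\exp\{-(\beta_0+v_1^2/2)(\sigma'-\sigma)\}.
\]
Now $\mu_s(Q_z)\le CG_z(\sigma)$ by (S3), and $G_z(\sigma')\ge c$. So \eqref{hbound} and \eqref{choice} give
\[
\int_{Q_z}h_t(s)^p\dd\mu_s\le Ce^{p\lambda(\sigma'-\sigma)}\frac{G_z(\sigma)}{G_z(\sigma')}\le Ce^{-cR_z}.
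\]
This is summable over $z$, which proves (M*).
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}(ii)]
First let $d=1$ and $x=0$. Put $\gamma=\sqrt{2(\theta-1)}$, and note that $\gamma^2>\theta$ because $\theta>2$.

\emph{The medium.} Let $\beta=1+\sum_{k\ge1}\beta_k$. Here $\beta_k$ is smooth, takes values in $[0,\theta-1]$, equals $\theta-1$ on $[y_k+1,y_k+k+1]$, and vanishes off $(y_k,y_k+k+2)$. We take $y_1=1$ and choose $y_{k+1}>y_k+k+2$ below. For any such choice, $\beta_*=1$ and $\lambda_c=\theta$. The process contains a branching Brownian motion of rate one, so $P(\mathcal S)=1$.

Let $\phi$ solve $\frac12\phi''=(\theta-\beta)\phi$, with $\phi(y)=e^{\gamma y}$ for $y\le0$. It is increasing and convex, and $0<\phi'/\phi\le\gamma$. Let $\mathbb P^\phi$ be the law of the diffusion $Y$ started at $0$ with generator $\frac12\partial^2+(\phi'/\phi)\partial$.

Given $y_1,\dots,y_k$, define $\phi_k$ in the same way, using only $\beta_1,\dots,\beta_k$. Then $\phi_k'/\phi_k$ is bounded away from zero and tends to $\gamma$ at $+\infty$. So $\mathbb P^{\phi_k}$-almost surely $Y_s/s\to\gamma$, and
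\[
e^{-\theta s}\phi_k(Y_s)=e^{(\gamma^2-\theta+o(1))s}\to\infty .
\]
Choose $y_{k+1}$ so large that, with probability at least $1-1/k$, this quantity exceeds $k$ before $Y$ hits $y_{k+1}$. Since $\phi=\phi_k$ on $(-\infty,y_{k+1}]$, we conclude that
\begin{equation}\label{spineblow}
\sup_se^{-\theta s}\phi(Y_s)=\infty\qquad\mathbb P^\phi\text{-almost surely}.
\end{equation}

\emph{The martingale vanishes.} Let $W_s^\phi=e^{-\theta s}\langle\phi,X_s\rangle$. On $\{\sup_sW_s^\phi\le A\}$, the weight $e^{-\theta s}\phi$ is at most $A$ along every line of descent. Fatou's lemma, the many-to-one formula and \eqref{spineblow} give
\[
E\Big[W_\infty^\phi;\ \sup_sW_s^\phi\le A\Big]\le\lim_{t\to\infty}\mathbb P^\phi\Big(\sup_{s\le t}e^{-\theta s}\phi(Y_s)\le A\Big)=0 .
\]
Letting $A\to\infty$ shows that $W_\infty^\phi=0$ almost surely.

\emph{The mean selects $\phi$.} Choose $y_0<0$ to the left of the support of $g$, and let $\tau$ be the Brownian hitting time of $y_0$. For $y<y_0$ and $t\ge1$,
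\[
S_tg(y)=\mathbb E_y\big[e^\tau S_{t-\tau}g(y_0);\ \tau\le t\big]\le Cm_t .
\]
On $\{t-\tau\ge1\}$ we used \eqref{growth} at $y_0$ with $\lambda=1$, together with Lemmas \ref{symmetric} and \ref{compact}(c). On $\{t-\tau<1\}$ we used $e^t\le Cm_t$. By Lemma \ref{symmetric}, every limit point of $h_t(0)$ is thus a solution at $\theta$ that is bounded at $-\infty$ and equals $1$ at $0$. It must be $\phi$. Hence $h_t(s,y)\to e^{-\theta s}\phi(y)$.

By the conditional Jensen inequality,
\[
\limsup_{t\to\infty}E(Z_t\wedge1)\le\lim_{t\to\infty}E(Z_t(s)\wedge1)=E(W_s^\phi\wedge1).
\]
The right side tends to $0$ as $s\to\infty$. So $Z_t\to0$ in probability.

For $d>1$, use the same $\beta$ as a function of the first coordinate. Suppose $g$ is a function of that coordinate times a function of the others. Then $S_tg$ factorizes, $h_t$ has the same limit as above, and the same conclusion follows. Any other $g\in C_c^+(\R^d)$ is dominated by such a product. The two means are comparable by Lemmas \ref{symmetric} and \ref{compact}(c), which completes the proof.
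\end{proof}

\end{document}
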